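\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\newcommand\RRR{{\mathbb R}}
\newcommand\ZZZ{{\mathbb Z}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\TTT{{\mathbb T}}
\newcommand\iv{^{-1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Limits of Powers in Small Subgroups\\ of Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact group $X$, write $\CC^X_B$ for the set of $x$ with
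$x^n\to1$ along the infinite set $B\subseteq\omega$, and $\DD^X_\FF$ for
the union of the $\CC^X_B$ over a filter $\FF$. Hart and Kunen found a
Borel filter for which $\DD^X_\FF$ is Haar null and lies in no $\CC^X_B$,
whenever $X$ is not totally disconnected. We determine how small such a
set can be. In the circle it can be null for any prescribed Hausdorff
measure, and it can be null for the packing measure with gauge $h$ if and
only if $h(r)(\log 1/r)^C\to0$ for every $C$. The filter can be taken
$F_\sigma$. The same threshold holds in every infinite compact Lie group
$X$, both for arbitrary subgroups and, once the gauge is multiplied by
$r^{\dim X-\operatorname{rank}X}$, for the sets $\DD^X_\FF$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

This paper gives a sharp quantitative form of the main theorem of Hart and
Kunen \cite{HK}. Topological groups are assumed Hausdorff, and ``almost
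all'', said of integers, means all but finitely many. The following
notation comes from \cite{HK}.

\begin{definition}
Let $X$ be a topological group. For infinite $B\subseteq\omega$, put
$\CC^X_B=\{x\in X: x^n\to1 \mbox{ as } n\to\infty \mbox{ in } B\}$.
For a filter $\FF\subset[\omega]^\omega$, put
$\DD^X_\FF=\bigcup_{B\in\FF}\CC^X_B$.
\end{definition}

For abelian $X$ these sets are subgroups, and in the circle group $\TTT$
every $\CC^\TTT_B$ is null. Barbieri, Dikranjan, Milan, and Weber
\cite{BDMW} used Martin's Axiom to get a null subgroup of $\TTT$ lying in
no $\CC^\TTT_B$, and asked for an example in ZFC. Hart and Kunen
(\cite{HK}, Theorem 1.6) gave a Borel filter $\FF$ such that $\DD^X_\FF$ is
null in every infinite compact group $X$, and lies in no $\CC^X_B$ unless
$X$ is totally disconnected. Their later paper \cite{HK2} treats
characters of compact abelian groups. On $\TTT$, it yields a null
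$\DD^\TTT_\FF$ which escapes any countably many sets of the form
$\{x:\langle x^n:n\in B\rangle\mbox{ converges}\}$. The groups
$\DD^\TTT_\FF$ are now studied among the ${\mathcal I}^\star$-characterized
subgroups; see Filip\'ow, Kwela, Leonetti, and Tryba \cite{FKLT}.

The subgroup of $\TTT$ found in \cite{HK} contains $\CC^\TTT_B$ for
$B=\{k!+1:k\in\omega\}$, so it has Hausdorff dimension $1$ (see
\cite{ET}). At the other extreme, Dirichlet's theorem shows that a set
covered by $o(\log1/r)$ arcs of radius $r$ lies in some $\CC^\TTT_B$. For
metric conditions of this kind, and examples which limit them, see Kahane
\cite{Kah} and Kaufman \cite{Kau}. To locate the boundary between these
extremes we use gauges.

We regard a compact Lie group $X$ as a closed subgroup of a unitary group,
with the Hilbert--Schmidt metric $d(x,y)=\|x-y\|_2$. This metric is
bi-invariant, and continuous homomorphisms between such groups are
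Lipschitz. Let $X_0$ be the identity component, and let
$s(X)=\dim X-\dim T$, where $T$ is a maximal torus. So $s(X)$ is the
dimension of a generic conjugacy class of $X_0$, and $s(\TTT)=0$. Balls
are closed, and $N(E,r)$ is the least number of balls of radius $r$ which
cover $E$.

\begin{definition}
A \emph{gauge} is a non-decreasing $h:(0,\infty)\to(0,\infty)$ with
$h(0+)=0$. It is \emph{rapid} if $h(r)(\log1/r)^C\to0$ as $r\to0$, for
every $C$. We write $h_s(r)=r^sh(r)$. The Hausdorff and packing measures
with gauge $h$ are denoted by $\HH^h$ and $\PP^h$.
\end{definition}

Our first theorem, proved in Section \ref{sec-filters}, strengthens that of
Hart and Kunen.

\begin{theorem}
\label{thm-filter}
For every gauge $g$ there is an $F_\sigma$ filter
$\FF\subset[\omega]^\omega$ such that, for every infinite compact group
$X$:
\begin{itemize}
\item[1.] $\DD^X_\FF$ is Haar null.
\item[2.] If $X$ is not totally disconnected and
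$B_0,B_1,\ldots\in[\omega]^\omega$, then for some $x\in\DD^X_\FF$ all the
sequences $\langle x^n:n\in B_l\rangle$ diverge.
\item[3.] If $X$ is a Lie group and $s=s(X)$, then
$\HH^{g_s}(\DD^X_\FF)=0$, and $\PP^{h_s}(\DD^X_\FF)=0$ for every rapid
gauge $h$. In fact, $\DD^X_\FF$ is a countable union of sets $E$, each
satisfying $N(E,r)=O(r^{-s}(\log1/r)^C)$ for some $C=C(E)$.
\end{itemize}
\end{theorem}

In particular, $\DD^\TTT_\FF$ has packing dimension $0$. The harder half of
the paper, in Section \ref{sec-groups}, shows that the packing estimate
cannot be improved. It assumes no measurability of the subgroup or the
filter, and no regularity of the gauge.

\begin{theorem}
\label{thm-lower}
Let $h$ be a gauge which is not rapid.
\begin{itemize}
\item[1.] Let $X$ be a compact Lie group, or a countable product of such
groups. If $H$ is a subgroup of $X$ whose projection to each factor has
$\sigma$-finite $\PP^h$ measure, then $H$ lies in some $\CC^X_B$.
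\item[2.] Let $X$ be an infinite compact Lie group, $s=s(X)$, and
$\FF\subset[\omega]^\omega$ any filter. If $\DD^X_\FF$ has $\sigma$-finite
$\PP^{h_s}$ measure, then it lies in some $\CC^X_B$.
\end{itemize}
\end{theorem}

Every compact metrizable group embeds in a product as in (1). For Lie
groups, the two theorems together give an exact criterion.

\begin{corollary}
\label{cor-main}
Let $X$ be an infinite compact Lie group, $s=s(X)$, and $h$ a gauge. The
following are equivalent:
\begin{itemize}
\item[1.] $h$ is rapid.
\item[2.] Some subgroup of $X$ is $\PP^h$-null and lies in no $\CC^X_B$.
\item[3.] Some $\DD^X_\FF$ is $\PP^{h_s}$-null and lies in no $\CC^X_B$.
\end{itemize}
The same holds with ``$\sigma$-finite'' in place of ``null''.
\end{corollary}

\begin{proof}
If $h$ is rapid, apply Theorem \ref{thm-filter} to a maximal torus of $X$
for (2), and to $X$ for (3). The converses are Theorem \ref{thm-lower}.
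\end{proof}

Section \ref{sec-ex} shows that the Borel class and the Hausdorff estimate
in Theorem \ref{thm-filter} are also optimal, and that Theorem
\ref{thm-lower}(1) fails for sets which are not groups. There we also give
a negative answer to the question in \cite{FKLT} of whether every subgroup
of $\TTT$ is ${\mathcal I}^\star$-characterized for some ideal
${\mathcal I}$.

We end this section by recording what we need about the two measures. We
define both using radii. Thus $\HH^h(E)=0$ iff $E$ has covers by balls, of
radii $r_i$, with $\sum h(r_i)$ arbitrarily small. Next, $\PP^h_0(E)$ is the
limit as $\delta\to0$ of $\sup\sum h(r_i)$, taken over families of disjoint
balls with centers in $E$ and radii $r_i\le\delta$. Finally, $\PP^h(E)$ is
the infimum of $\sum_i\PP^h_0(E_i)$ over countable covers of $E$.

\begin{lemma}
\label{lem-packing}
If $\PP^h_0(E)<\infty$, then $N(E,2r)=O(1/h(r))$ as $r\to0$. If
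$\sum_nN(E,2^{-n-2})h(2^{-n})<\infty$, then $\PP^h_0(E)=0$.
\end{lemma}

\begin{proof}
For the first statement, take a maximal subset of $E$ whose points are more
than $2r$ apart. For the second, a disjoint family has at most
$N(E,2^{-n-2})$ balls with radii in $(2^{-n-1},2^{-n}]$.
\end{proof}

When computing in $\TTT$ we identify it with $\RRR/\ZZZ$, and write $\|t\|$
for the distance from $t$ to $\ZZZ$. Standard facts about compact groups
may be found in \cite{HM,Kn}.

\section{Filters}
\label{sec-filters}

As in the proof of Proposition 1.2 of \cite{HK}, our filter will be
generated by sets of return times of the points of a compact set. To keep
$\DD^\TTT_\FF$ small, we must know which other points return at those
times. Lemmas of the following kind go back to B\'{\i}r\'o, Deshouillers,
and S\'os \cite{BDS}.

\begin{lemma}
\label{lem-fourier}
Let $m,p\ge1$, $Q\ge2$, and $N\ge12pQ^m$ be integers, and let
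$x_1,\ldots,x_m,y\in\TTT$. Assume that $\|ny\|\le1/6$ whenever $p\le n<N$
and $\max_i\|nx_i\|<1/Q$. Then $\|y-\sum_ia_ix_i\|\le Q^m/N$ for some
integers $a_i$ with $|a_i|\le2mQ^{m+1}$.
\end{lemma}

\begin{proof}
Let $\tau(t)=\max(0,1-Q\|t\|)$. Its Fourier coefficients are non-negative
and sum to $1$, with $\hat\tau(0)=1/Q$ and $\hat\tau(a)\le Q/(\pi a)^2$ for
$a\ne0$. The Fej\'er kernel
$\Phi(t)=\sum_{|n|<N}(1-|n|/N)e^{2\pi int}$ satisfies $\Phi(0)=N$ and
$0\le\Phi(t)\le\min(N,1/(4N\|t\|^2))$. Put
\begin{align*}
W(t)&=\sum_{|n|<N}\Bigl(1-\frac{|n|}N\Bigr)\cos(2\pi nt)\prod_i\tau(nx_i)\\
&=\sum_{a\in\ZZZ^m}\Phi\Bigl(t-\sum_ia_ix_i\Bigr)\prod_i\hat\tau(a_i).
\end{align*}
The second formula gives $W(0)\ge N/Q^m$. The first formula and the
hypothesis give $W(y)\ge W(0)/2-3p\ge N/(4Q^m)$.

Let $R=2mQ^{m+1}$. Since $\sum_{|a|>R}\hat\tau(a)\le Q/(4R)$, the terms
with $\max_i|a_i|>R$ contribute at most $NmQ/(4R)=N/(8Q^m)$ to $W(y)$.
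Hence $\Phi(y-\sum a_ix_i)\ge N/(8Q^m)$ for some $a$ with
$\max_i|a_i|\le R$. For this $a$, we have
$\|y-\sum a_ix_i\|^2\le2Q^m/N^2\le Q^{2m}/N^2$.
\end{proof}

Fix the gauge $g$. For $k\ge1$, let
\[
Q_k=k\cdot k!,\qquad R_k=2kQ_k^{k+1},\qquad
P_k=(2R_k+1)^k(Q_k^k+kR_k).
\]
Let $J_1=0$. Given $J_k$, choose first an integer $n_k$ and then an integer
$J_{k+1}$ so that
\begin{gather}
n_k\ge e^{J_k},\qquad n_k\equiv1 \pmod{k!},\qquad
\sum_{1\le j\le J_k}\dist(n_ke^{-j},k!\ZZZ)<\frac1{2k};\label{eq-n}\\
n_ke^{-J_{k+1}}<\frac1{2k},\qquad J_{k+1}\ge P_{k+1},\qquad
J_k^k\,g(ke^{-J_{k+1}})\le2^{-k}.\label{eq-J}
\end{gather}
To get (\ref{eq-n}), write $n_k=1+k!\,u$ and choose $u$ by Kronecker's
theorem, which applies because $1,e^{-1},e^{-2},\ldots$ are linearly
independent over $\QQQ$. Note that $e^{J_k}\le n_k<e^{J_{k+1}}$. Let $I_k$
be the set of integers in $(J_k,J_{k+1}]$.

\begin{definition}
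\label{def-filter}
A set $A\subseteq\{2,3,\ldots\}$ is \emph{sparse} if, whenever $j<j'$ are in
$A$ with $j\in I_k$ and $j'\in I_{k'}$, we have $j'\ge j^2$ and $k'\ge2k$.
For sparse $A$, let $\xi_A=\sum_{j\in A}e^{-j}\in\RRR$, and let
\[
B(A)=\bigcup_{k\ge1}\{n: e^{J_k}\le n<e^{J_{k+1}}\mbox{ and }
\dist(n\xi_A,k!\ZZZ)<1/k\}.
\]
Let $\FF$ be the filter generated by all the $B(A)$.
\end{definition}

For $L\ge1$, there are at most $L^2$ sparse subsets of $[1,L]$. Indeed,
their number $f(L)$ is $1$ when $L<2$, and removing the largest element
shows that $f(L)\le Lf(\sqrt L)$. We shall also use
$\sum_{j>L}e^{-j}<e^{-L}$ for integers $L$.

Say that $k$ is \emph{free} for sparse sets $A_1,\ldots,A_m$ if $I_k$ misses
all of them. A sparse set meets at most $1+\log_2k$ of the sets
$I_1,\ldots,I_k$, so infinitely many $k$ are free.

\begin{lemma}
\label{lem-proper}
Each member of $\FF$ contains infinitely many $n_k$, and $\FF$ is an
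$F_\sigma$ subset of $2^\omega$.
\end{lemma}

\begin{proof}
If $k$ is free for $A_1,\ldots,A_m$, then (\ref{eq-n}) and (\ref{eq-J}) give
$n_k\in B(A_i)$ for each $i$. This proves the first statement.

The sparse sets form a compact subset of $2^\omega$, on which
``$n\in B(A)$'' is an open condition. So for each $m$, the tuples
$(A_1,\ldots,A_m,B)$ with $\bigcap_iB(A_i)\subseteq B$ form a compact set.
The filter is the union of the projections of these sets.
\end{proof}

Let $E_p(A_1,\ldots,A_m)$ be the set of $y\in\TTT$ such that $\|ny\|\le1/6$
for all $n\ge p$ in $\bigcap_iB(A_i)$.

\begin{lemma}
\label{lem-cover}
Fix $m,p\ge1$. If the integer $L$ is large enough and $L\in I_k$, then every
$E_p(A_1,\ldots,A_m)$ is covered by $J_k$ arcs of radius $e^{-L}$, which
depend only on $L$ and the sets $A_i\cap[1,L]$.
\end{lemma}

\begin{proof}
Take $L$ so large that $k\ge\max(m,2)$ and $e^L\ge12pL$. Apply Lemma
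\ref{lem-fourier} with $Q=Q_k$, $N=\lceil e^L\rceil$, and
$x_i=\xi_{A_i}/k!$. We have $N\ge12pQ^m$ because $Q^m\le P_k\le J_k<L$.

If $1\le n<N$ and $\|nx_i\|<1/Q$, then $n<e^{J_{k+1}}$, and
$\dist(n\xi_{A_i},l!\ZZZ)<1/k\le1/l$ for $1\le l\le k$. Hence $n\in B(A_i)$.
So the lemma applies to each $y\in E_p(A_1,\ldots,A_m)$, and puts $y$ within
$Q_k^ke^{-L}$ of a point $\sum_ia_i\xi_{A_i}/k!$ with $|a_i|\le R_k$.
Replacing each $A_i$ by $A_i\cap[1,L]$ moves this point by at most
$kR_ke^{-L}$. We obtain at most $(2R_k+1)^k$ arcs of radius
$(Q_k^k+kR_k)e^{-L}$, and these split into at most $P_k\le J_k$ arcs of
radius $e^{-L}$.
\end{proof}

Although there are few sparse sets, there are enough of them to make any
countably many sequences diverge.

\begin{lemma}
\label{lem-diverge}
Given $B_0,B_1,\ldots\in[\omega]^\omega$, there is a sparse $A$ such that
each sequence $\langle n\xi_A:n\in B_l\rangle$ diverges in $\TTT$.
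\end{lemma}

\begin{proof}
We may assume that each $B_l$ is listed infinitely often. We build finite
sparse sets $\emptyset=A_0\subseteq A_1\subseteq\cdots$ and integers
$1=p_0<p_1<\cdots$ such that $A_l\subseteq[1,p_l]$ and $A_l\cup\{j\}$ is
sparse for all $j>p_l$.

At stage $l$, choose $n'>n\ge l$ in $B_l$ with $u_l=n'-n$ so large that the
integer $j$ defined by $e^{-2}<u_le^{-j}\le e^{-1}$ exceeds $p_l$. Since
$\|u_le^{-j}\|>1/8$, one of $A_l$ and $A_l\cup\{j\}$ can be taken as
$A_{l+1}$ so that $\|u_l\xi_{A_{l+1}}\|>1/16$. Choose $p_{l+1}>j$ large
enough to continue, and with $u_le^{-p_{l+1}}<1/32$.

Then $A=\bigcup_lA_l$ is sparse and $\|u_l\xi_A\|>1/32$ for all $l$. So none
of the sequences is Cauchy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-filter}]
We use the filter of Definition \ref{def-filter}, and begin with (3). If
$x\in X\setminus X_0$, then $x^{n_k}\in xX_0$ for almost all $k$. So
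$\DD^X_\FF\subseteq X_0$, by Lemma \ref{lem-proper}. Fix a maximal torus
$T$, and identify it with $\TTT^\ell$. Every element of $\DD^X_\FF$ is
conjugate in $X_0$ to an element of $\DD^T_\FF$, and $\DD^T_\FF$ is covered
by the countably many sets
\[
Z_{m,p}=\bigcup\{E_p(A_1,\ldots,A_m)^\ell: A_1,\ldots,A_m\mbox{ sparse}\}.
\]
Let $Z'_{m,p}$ be the set of $X_0$-conjugates of elements of $Z_{m,p}$.

Since $X_0/T$ is a compact manifold of dimension $s$, there are $O(r^{-s})$
elements $u_i$ such that each $u\in X_0$ is within $r$ of some $u_iT$. Then
$d(utu\iv,u_itu_i\iv)\le2r$ for all $t\in T$. Hence the conjugates of a cube
of radius $r$ in $T$ are covered by $O(r^{-s})$ balls of radius $Kr$, where
$K$ is a constant.

By Lemma \ref{lem-cover}, $Z_{m,p}$ is covered by $L^{2m+\ell}$ cubes of
radius $e^{-L}$ for all large integers $L$. Thus
$N(Z'_{m,p},r)=O(r^{-s}(\log1/r)^{2m+\ell})$. Lemma \ref{lem-packing} now
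gives $\PP^{h_s}(Z'_{m,p})=0$ for every rapid $h$.

Next, take $L=J_{k+1}$ and $r_k=e^{-L}$, for large $k$. If $k$ is free for
$A_1,\ldots,A_m$, then each $A_i\cap[1,L]$ lies in $[1,J_k]$. So the sets
$E_p(A_1,\ldots,A_m)^\ell$ for which $k$ is free are covered, all together,
by $J_k^{2m+\ell}$ cubes of radius $r_k$. Their conjugates are covered by a
family of $O(J_k^{2m+\ell}r_k^{-s})$ balls of radius $Kr_k$. By
(\ref{eq-J}), the sum of $g_s$ over the radii in this family is
$O(J_k^{2m+\ell}g(Kr_k))=O(2^{-k})$. Each point of $Z'_{m,p}$ is covered by
infinitely many of these families, so $\HH^{g_s}(Z'_{m,p})=0$.

For (1), suppose first that there is a continuous homomorphism $\pi$ from
$X$ onto an infinite Lie group $Y$. Since $s(Y)<\dim Y$, part (3) shows that
$\DD^Y_\FF$ is null, and hence so is
$\DD^X_\FF\subseteq\pi\iv(\DD^Y_\FF)$. Otherwise, the continuous
homomorphisms onto finite groups separate the points of $X$. Then
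$\DD^X_\FF=\{1\}$ by Lemma \ref{lem-proper}, because $n_k\equiv1\pmod{k!}$.

For (2), let $\widehat\QQQ$ be the dual of the discrete rationals. By Lemma
3.16 of \cite{HK}, a compact group $X$ which is not totally disconnected
admits a non-trivial continuous homomorphism $\varphi:\widehat\QQQ\to X$.
Take a non-trivial character $\chi$ of its image. Then $\chi\circ\varphi$ is
evaluation at some rational $q\ne0$. Let $A$ be given by Lemma
\ref{lem-diverge}, define $z\in\widehat\QQQ$ by $z(v)=v\xi_A/q \bmod 1$,
and let $x=\varphi(z)$.

For each rational $w$, we have $\|wn\xi_A\|\to0$ along $B(A)$, because
$w\,k!$ is an integer for almost all $k$. So
$z\in\CC^{\widehat\QQQ}_{B(A)}$, and $x\in\DD^X_\FF$. But
$\chi(x^n)=n\xi_A\bmod1$, which diverges along each $B_l$.
\end{proof}

\section{Groups}
\label{sec-groups}

We turn to Theorem \ref{thm-lower}. A cover by $(\log1/r)^C$ balls has too
many centers for Dirichlet's theorem. However, if such a cover of a
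\emph{group} is nearly as small as possible, then its centers must satisfy
many approximate relations. In $\TTT$ these relations will supply a small
set of generators. In a simple Lie group they will force the cover itself to
be small.

Fix real numbers $L_j>1$ with $L_j\to\infty$. They will be specified in the
proof of Theorem \ref{thm-lower}.

\begin{definition}
Let $E$ be a non-empty subset of a metric space and $I\subseteq\omega$
infinite. A \emph{net for $E$ on $I$} is a sequence of finite sets $S_j$
$(j\in I)$ such that, for some $c>0$, each $x\in E$ is within $e^{-cL_j}$ of
$S_j$ for almost all $j\in I$. It has \emph{exponent} $\beta$ if
$|S_j|\le L_j^\beta$ for almost all $j\in I$. We call $E$ \emph{slim} if it
has a net on $\omega$ with some exponent. For slim $E$, let $\alpha(E,I)$ be
the infimum of the exponents of nets for $E$ on infinite subsets of $I$.
\end{definition}

So $0\le\alpha(E,I)<\infty$. Slimness passes to non-empty subsets and to
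images under Lipschitz maps of the ambient space.

The following notation is used in Lemmas \ref{lem-count}, \ref{lem-circle},
and \ref{lem-simple}. We are given a slim set $H$, an infinite
$I'\subseteq\omega$, and $\eps>0$. Let $\alpha=\alpha(H,I')$, and choose a
net of exponent $\alpha+\eps$ on some $I\subseteq I'$, with constant $c$.
The index $j$ ranges over $I$ and is often omitted:
\[
L=L_j,\qquad S=S_j,\qquad r=e^{-cL},\qquad \sigma=r^{1/3}.
\]
Replace $S$ by a maximal subset whose points are more than $r$ apart. Each
$x\in H$ is still within $2r$ of $S$ for almost all $j$. For any point $y$,
let $[y]$ be a chosen nearest point of $S$. Call $t\in S$ \emph{light} if at
most $L^{3\eps}$ points of $S$ are within $\sigma$ of $t$. A tuple is light
if all its entries are.

\begin{lemma}
\label{lem-count}
Let $m\ge1$ and $\Omega_j\subseteq S_j^m$. Assume that for all
$x_1,\ldots,x_m\in H$ we have $([x_1],\ldots,[x_m])\in\Omega_j$ for almost
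all $j$. Then $\Omega_j$ contains at least $L^{m(\alpha-\eps)}$ light tuples
for almost all $j$.
\end{lemma}

\begin{proof}
First let $m=1$. Among the points of $S$ which are not light, choose a
maximal set $V$ with mutual distances greater than $2\sigma$. Then
$|V|\le|S|L^{-3\eps}\le L^{\alpha-2\eps}$ for large $j$. Let $S'$ consist of
$V$ and the light points of $\Omega_j$. Each $x\in H$ is within
$2r+2\sigma\le e^{-cL/4}$ of $S'$ for almost all $j$. If the conclusion
failed for infinitely many $j$, the sets $S'$ would form a net of exponent
$\alpha-\eps/2$ on those $j$. This contradicts the definition of $\alpha$.

For $m>1$, let $\Omega'_j$ be the set of $t\in S$ such that the section of
$\Omega_j$ with first entry $t$ contains at least $L^{(m-1)(\alpha-\eps)}$
light $(m-1)$-tuples. For fixed $x\in H$, induction applied to the sections
at $[x]$ gives $[x]\in\Omega'_j$ for almost all $j$. Now apply the case
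$m=1$ to $\Omega'_j$.
\end{proof}

Next we specify what is meant by a small set of generators.

\begin{definition}
A set $E\subseteq\TTT$ is \emph{tame} if for every infinite
$I'\subseteq\omega$ there are an infinite $I\subseteq I'$, a $c>0$, and sets
$\Lambda_j\subseteq\TTT$ with $|\Lambda_j|\le\sqrt{L_j}$ $(j\in I)$, with the
following property. For each $x\in E$ and almost all $j\in I$, the point
$2x$ is within $e^{-cL_j}$ of some
$\sum_{\lambda\in\Lambda_j}a_\lambda\lambda$ with integers
$|a_\lambda|\le4$.
\end{definition}

\begin{lemma}
\label{lem-dirichlet}
If $E_1,E_2,\ldots$ are tame, then there are positive integers $q_k$ such
that $(k!/m)q_kx\to0$ as $k\to\infty$, for every integer $m\ge1$ and every
$x\in\bigcup_iE_i$.
\end{lemma}

\begin{proof}
Choose witnesses $I^i,c_i,\Lambda^i_j$ for $E_i$, with
$I^1\supseteq I^2\supseteq\cdots$. Choose increasing $j_k\in I^k$ with
$L:=L_{j_k}\ge(k!)^4$. The set $\bigcup_{i\le k}\Lambda^i_{j_k}$ has at most
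$L^{3/4}$ elements. By Dirichlet's theorem, there is a positive integer
$q_k\le\lceil L\rceil^{L^{3/4}}=e^{o(L)}$ with $\|q_k\lambda\|\le1/L$ for all
$\lambda$ in this set. For $x\in E_i$ and almost all $k$,
\[
\|2q_kx\|\le4L^{-1/2}+q_ke^{-c_iL}\le5/(k!)^2 .
\]
Now multiply by $k!/(2m)$, which is an integer for large $k$.
\end{proof}

In the next proof we bound the size of an independent set of popular
differences. For exact relations in abelian groups, bounds of this type are
due to Shkredov and Yekhanin \cite{SY}. We need one which tolerates small
errors, and obtain it by counting walks.

\begin{lemma}
\label{lem-circle}
Every slim subgroup $H$ of $\TTT$ is tame.
\end{lemma}

\begin{proof}
Given $I'$, use the notation above with $\eps=1/10$ and the metric
$\|x-y\|$. Call $z\in\TTT$ \emph{popular} if $\dist(t+z,S)\le4r$ for at least
$L^{-2\eps}|S|$ points $t\in S$. If $x,y\in H$, then $x+y\in H$, so
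$\dist([y]+x,S)\le4r$ for almost all $j$. Fixing $x$ and applying Lemma
\ref{lem-count} with $m=1$, we see that each $x\in H$ is popular for almost
all $j$.

Call a finite $\Lambda\subseteq\TTT$ \emph{independent} if
$\|\sum a_\lambda\lambda\|>\sigma$ whenever the integers $a_\lambda$ are not
all $0$ and $|a_\lambda|\le2$. Such sets have size at most $1/\sigma$, so we
may choose a maximal independent set $\Lambda$ of popular points. If $z$ is
popular, then by maximality $2z$ is within $2\sigma$ of some
$\sum a_\lambda\lambda$ with $|a_\lambda|\le4$. It remains to show that
$|\Lambda|\le\sqrt L$ for almost all $j$.

Suppose that $j$ is large and $|\Lambda|>\sqrt L$. Form a multigraph on $S$
by drawing an edge with label $\lambda\in\Lambda$ from $t$ to $[t+\lambda]$
whenever $\dist(t+\lambda,S)\le4r$. There are no loops, since $4r<\sigma$.
There are at least $\Delta|S|$ edges, where
$\Delta=L^{-2\eps}|\Lambda|>L^{3/10}$. A vertex lies on at most $10$ edges
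with a given label, because the points of $S$ are more than $r$ apart.

Now ignore directions, and delete vertices of degree less than $\Delta$ one
at a time. This cannot remove all the edges, so it leaves a non-empty
subgraph in which every vertex meets at least $\Delta/10$ labels. Let
$k=\lceil L^{1/4}\rceil$; then $\Delta/10\ge3k$ for large $j$. Consider the
walks of length $k$ in this subgraph which start at a fixed vertex and
repeat no label. They realize at least $(2k)^k$ sequences of labels, and
hence at least $(2k)^k/k!\ge2^k$ sets of labels.

Two such walks with different sets of labels have different endpoints.
Otherwise we would get a non-trivial combination with $|a_\lambda|\le2$ and
$\|\sum a_\lambda\lambda\|\le8kr<\sigma$. Therefore
$2^k\le|S|\le L^{\alpha+\eps}$, which is false for large $j$.
\end{proof}

Below, a \emph{simple} group is a non-trivial compact connected Lie group
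with simple Lie algebra and trivial center. Its only closed normal subgroups
are itself and $\{1\}$.

\begin{lemma}
\label{lem-commutator}
Let $H$ be a dense subgroup of a simple group $X$. There are
$\gamma_1,\ldots,\gamma_k\in H$ and a constant $K$ such that, for all
$u,v\in X$,
\[
d(u,1)\,d(v,1)\le K\max_id(uv_i,v_iu),\qquad
\mbox{where } v_i=\gamma_i\iv v\gamma_i .
\]
\end{lemma}

\begin{proof}
Consider the linear maps $V\mapsto\gamma\iv V\gamma$ on the ambient space of
matrices. Choose $\gamma_1,\ldots,\gamma_k\in H$ whose maps span all those
with $\gamma\in H$. By density, they span all those with $\gamma\in X$.

If no $K$ works, there are $u_{(n)},v_{(n)}\ne1$ in $X$ such that the
matrices
\[
U_n=\frac{u_{(n)}-1}{\|u_{(n)}-1\|_2},\qquad
V_n=\frac{v_{(n)}-1}{\|v_{(n)}-1\|_2}
\]
satisfy $U_n\gamma_i\iv V_n\gamma_i-\gamma_i\iv V_n\gamma_iU_n\to0$ for each
$i$. We may assume that $u_{(n)},v_{(n)},U_n,V_n$ converge, to $u,v,U,V$.
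Then $U$ commutes with $\gamma\iv V\gamma$ for all $\gamma\in X$.

If $u\ne1$, then $U$ is a non-zero multiple of $u-1$, and we let $u'=u$. If
$u=1$, then $U$ is a non-zero element of the Lie algebra of $X$, and we let
$u'=\exp(tU)$ for a small $t>0$. In both cases $u'\in X\setminus\{1\}$, and
$u'$ commutes with every matrix which commutes with $U$. Define $v'$ from
$V$ in the same way. Then all conjugates of $u'$ commute with $V$, and hence
with $v'$. These conjugates generate a dense subgroup of $X$, so $v'$ is
central, a contradiction.
\end{proof}

The next proof adapts the nearest neighbor argument of Solymosi \cite{So},
as used by Breuillard and Green \cite{BG} for finite approximate subgroups
of unitary groups. Here Lemma \ref{lem-count} takes the place of a doubling
hypothesis, and the gap between $r$ and $\sigma$ absorbs the errors. The
statement may be compared with de Saxc\'e's theorem \cite{Sa} that a dense
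Borel subgroup of a simple Lie group cannot have intermediate Hausdorff
dimension.

\begin{lemma}
\label{lem-simple}
If $H$ is a slim dense subgroup of a simple group $X$, then
$\alpha(H,I')=0$ for every infinite $I'$. Consequently, the set of all
eigenvalues of elements of $H$ is tame.
\end{lemma}

\begin{proof}
Fix $\gamma_1,\ldots,\gamma_k$ and $K$ from Lemma \ref{lem-commutator}.
Suppose that $\alpha=\alpha(H,I')>0$, and use the notation above with
$0<\eps<\alpha/(2k+9)$. Throughout, $j$ is large, and implied constants
depend only on $X$ and $k$.

Let $M=L^{(2k+8)\eps}$. Lemma \ref{lem-count} gives
$|S|\ge L^{\alpha-\eps}>M$. For $t\in S$, let $\rho(t)$ be the least radius
for which the ball about $t$ contains more than $M$ points of $S$. So at
most $M$ points of $S$ are at distance less than $\rho(t)$ from $t$.

Let $\Omega$ be the set of $(t_0,\ldots,t_k,b)\in S^{k+2}$ such that
\[
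\dist\bigl(t_p(\gamma_ib)\iv t_q\iv,\,S\bigr)\le8r\qquad
(0\le p,q\le k,\ \ 1\le i\le k).
\]
Since $H$ is a group containing the $\gamma_i$, Lemma \ref{lem-count}
applies to $\Omega$. Let $\Omega'$ be the set of light tuples in $\Omega$
with $\rho(t_0)\le\rho(t_i)$ for all $i$. As $\Omega$ is symmetric in
$t_0,\ldots,t_k$,
\begin{equation}
|\Omega'|\ge L^{(k+2)(\alpha-\eps)}/(k+1).\label{eq-many}
\end{equation}
For a tuple in $\Omega'$, put $z_i=[t_i(\gamma_ib)\iv t_0\iv]$, so that
\begin{equation}
d(t_i,\,z_it_0\gamma_ib)\le8r\qquad(1\le i\le k).\label{eq-type}
\end{equation}
Call $t_0$ the \emph{base} of the tuple, and $(z_1,\ldots,z_k,b)\in S^{k+1}$
its \emph{type}. By (\ref{eq-type}) and the separation of $S$, only $O(1)$
tuples have a given base and type. Call the tuple \emph{paired} if there is
a tuple $(t_0^*,\ldots,t_k^*,b)\in\Omega'$ of the same type with
\[
\sigma<d(t_0,t_0^*)<\rho(t_0)-16r .
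\]

\emph{Unpaired tuples.} Fix a type, and let $U$ be the set of bases of
unpaired tuples of that type. Let $U'\subseteq U$ be maximal with mutual
distances greater than $\sigma$. Bases are light, so
$|U|\le L^{3\eps}|U'|$. Distinct $t,t'\in U'$ satisfy
$d(t,t')\ge\rho(t)-16r$.

We claim that any point $w$ lies in only $O(1)$ of the balls with center
$t\in U'$ and radius $\rho(t)$. At most one center is within $\sigma/2$ of
$w$. Let $t,t'$ be two other centers of balls containing $w$, with
$a=d(t,w)\ge a'=d(t',w)>\sigma/2$. Then $d(t,t')\ge a-16r>0$. In the
Euclidean space of matrices, the cosine of the angle between $t-w$ and
$t'-w$ is therefore at most
\[
\frac{a^2+a'^2-(a-16r)^2}{2aa'}\le\frac{a'}{2a}+\frac{16r}{a'}
\le\frac12+\frac{32r}\sigma\le\frac23 .
\]
The claim follows by compactness of the unit sphere.

Each of these balls contains more than $M$ points of $S$, so
$|U'|=O(|S|/M)$. Summing over types, the number of unpaired tuples is
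\[
O\bigl(|S|^{k+2}L^{3\eps}/M\bigr)=O\bigl(L^{(k+2)(\alpha-\eps)-\eps}\bigr).
\]
By (\ref{eq-many}), at least half of the tuples in $\Omega'$ are paired.

\emph{Paired tuples.} Choose a partner $(t_0^*,\ldots,t_k^*,b)$ for each
paired tuple. Applying (\ref{eq-type}) to both tuples, we get
\[
d(t_i,t_i^*)\le d(t_0,t_0^*)+16r<\rho(t_0)\le\rho(t_i)
\qquad(0\le i\le k).
\]
So there are at most $(|S|M)^{k+1}$ possibilities for
$t_0,\ldots,t_k,t_0^*,\ldots,t_k^*$. Fix one, and put $v=t_0\iv t_0^*$ and
$v_i=\gamma_i\iv v\gamma_i$. Then $d(v,1)>\sigma$, and (\ref{eq-type}) gives
\[
d(t_i\iv t_i^*,\,b\iv v_ib)\le16r\qquad(1\le i\le k).
\]
If $b$ and $b'$ both occur with these data, then $u=b'b\iv$ satisfies
$d(uv_i,v_iu)\le32r$ for each $i$. By Lemma \ref{lem-commutator},
\[
d(b,b')=d(u,1)\le32Kr/\sigma=32K\sigma^2\le\sigma .
\]
Since $b$ is light, at most $L^{3\eps}$ values of $b$ occur. Hence there are
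at most $(|S|M)^{k+1}L^{3\eps}$ paired tuples.

Comparing this with (\ref{eq-many}) as $j\to\infty$, we get
\[
(k+2)(\alpha-\eps)\le(k+1)\bigl(\alpha+(2k+9)\eps\bigr)+3\eps .
\]
Neither $k$ nor $\alpha$ depends on $\eps$. Letting $\eps\to0$ gives
$\alpha\le0$, a contradiction.

For the last assertion, take a net of exponent $1/3$ on an infinite subset
of $I'$, and let $\Lambda_j$ be the set of eigenvalues of elements of $S_j$.
Then $|\Lambda_j|\le\sqrt{L_j}$ for almost all $j$. If $x,t$ are unitary,
each eigenvalue of $x$ is within $\|x-t\|_2$ of an eigenvalue of $t$. So the
$\Lambda_j$ witness tameness.
\end{proof}

We can now handle all compact Lie groups, and countably many at once.

\begin{lemma}
\label{lem-slim}
If $H_i$ is a slim subgroup of a compact Lie group $X_i$, for each
$i\in\omega$, then there is one infinite $B$ with
$H_i\subseteq\CC^{X_i}_B$ for all $i$.
\end{lemma}

\begin{proof}
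Consider one of these groups, $H$. Let $Y$ be the identity component of
$\overline H$, and let $m_1=|\overline H/Y|$. As $Y$ is open in
$\overline H$, the group $H\cap Y$ is dense in $Y$. The map
$Y\to Y/[Y,Y]\times Y/Z(Y)$ has a finite kernel, of order $m_2$ say. Its
target is a finite product of circles and simple groups, and the image of
$H\cap Y$ in each factor is slim and dense. By Lemmas \ref{lem-circle} and
\ref{lem-simple}, the set of eigenvalues of each image is tame.

Apply Lemma \ref{lem-dirichlet} to all the tame sets obtained in this way
from all the $H_i$, and let $B=\{k!\,q_k:k\ge1\}$. Let $x\in H$, and put
$y=x^{m_1}\in H\cap Y$. The elements $y^{k!q_k/(m_1m_2)}$ tend to $1$ in each
factor, since their eigenvalues do. So their cluster points lie in the
kernel. Raising to the power $m_2$, we get $x^{k!q_k}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
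Since $h$ is not rapid, we can choose $C$ and $L_j\to\infty$ with
$h(e^{-L_j})\ge L_j^{-C}$. Put $\delta_j=2e^{-L_j}$.

Suppose that $s\ge0$ and $E$ has $\sigma$-finite $\PP^{h_s}$ measure. Then
$E$ is covered by sets $E_1,E_2,\ldots$ with $\PP_0^{h_s}(E_i)<\infty$. By
Lemma \ref{lem-packing}, each $i$ satisfies
$N(E_i,\delta_j)\le\delta_j^{-s}L_j^{C+1}$ for almost all $j$. For a given
$j$, take a minimal cover of $E_i$ for each $i\le L_j$ satisfying this
inequality, and let $S_j$ be the set of all the centers. Then
\begin{equation}
\begin{gathered}
|S_j|\le\delta_j^{-s}L_j^{C+2},\quad\mbox{and}\\
\mbox{each $x\in E$ is within $\delta_j$ of $S_j$ for almost all $j$.}
\end{gathered}
\label{eq-net}
\end{equation}
When $s=0$, this shows that $E$ is slim. So (1) follows from Lemma
\ref{lem-slim}.

For (2), take the $S_j$ from (\ref{eq-net}) with $E=\DD^X_\FF$ and $s=s(X)$.
Let $T\cong\TTT^\ell$ be a maximal torus, and let
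$D=\DD^T_\FF\cong(\DD^\TTT_\FF)^\ell$. It suffices to show that $D$ is slim.
Indeed, Lemma \ref{lem-slim} then gives $\DD^\TTT_\FF\subseteq\CC^\TTT_B$ for
some $B$. The eigenvalues of any $x\in\DD^X_\FF$ lie in $\DD^\TTT_\FF$, so
$x\in\CC^X_B$. Finite sets are slim, so we may assume that $\DD^\TTT_\FF$ is
infinite, and hence that $D$ is dense in $T$.

Let $\mu$ be normalized Haar measure on $X_0$. The Weyl integration formula
\cite{Kn} states that
\[
\int_{X_0}f\,d\mu=\int_Tw(t)\int_{X_0}f(utu\iv)\,d\mu(u)\,dt ,
\]
where $w\ge0$ is smooth, and is positive exactly on the dense open set of
regular elements of $T$. Let $V_j$ be the set of $t\in T$ such that
\[
w(t)\ge2/L_j\qquad\mbox{and}\qquad
\mu\{u:\dist(utu\iv,S_j)\le\delta_j\}\ge1/2 .
\]
The set $\DD^X_\FF$ is invariant under conjugation. So by (\ref{eq-net}) and
Fatou's lemma, every regular $t\in D$ is in $V_j$ for almost all $j$.

Let $f$ be the indicator function of the set of points of $X_0$ within
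$2\delta_j$ of $S_j$. Since $\dim X=s+\ell$, we have
$\int f\,d\mu=O(\delta_j^\ell L_j^{C+2})$. If $j$ is large and $t\in T$ is
within $\delta_j$ of a point of $V_j$, then $w(t)\ge1/L_j$, and the inner
integral in Weyl's formula is at least $1/2$. So these $t$ form a set of
measure $O(\delta_j^\ell L_j^{C+3})$ in $T$. Taking a maximal subset of
$V_j$ with mutual distances greater than $2\delta_j$, we get
$N(V_j,2\delta_j)=O(L_j^{C+3})$.

Thus the regular elements of $D$ form a slim set. Every element of $D$ is a
product of two of them, because $D$ is dense and the regular set is open and
dense. Multiplying the nets, we see that $D$ is slim.
\end{proof}

\section{Examples}
\label{sec-ex}

We first check that two hypotheses of Theorem \ref{thm-lower}(1) are needed.

\begin{example}
Theorem \ref{thm-lower}(1) fails for compact subsets of $\TTT$, and for
subgroups of uncountable products.
\end{example}

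\begin{proof}
The compact set $E=\{\xi_A\bmod1: A\mbox{ sparse}\}$ satisfies
$N(E,r)=O((\log1/r)^2)$. So it is $\PP^h$-null when $h(r)=(\log1/r)^{-4}$
for small $r$. By Lemma \ref{lem-diverge}, it lies in no $\CC^\TTT_B$.

The identity function, viewed as a point of $\TTT^\TTT$, generates a
subgroup whose projections are countable. It lies in no
$\CC^{\TTT^\TTT}_B$, because $\CC^\TTT_B\ne\TTT$ for all $B$.
\end{proof}

Next, in Theorem \ref{thm-filter} one can neither replace $F_\sigma$ by
$G_\delta$ nor omit the factor $g(r)$ from the Hausdorff gauge.

\begin{proposition}
Let $X$ be an infinite compact Lie group, and assume that $\DD^X_\FF$ lies
in no $\CC^X_B$. Then $\FF$ is not a $G_\delta$, and the $s(X)$-dimensional
Hausdorff measure of $\DD^X_\FF$ is not $\sigma$-finite.
\end{proposition}

\begin{proof}
If $\FF$ is a $G_\delta$, its dual ideal is a $G_\delta$ subgroup of
$2^\omega$, and so is closed. Then $B=\bigcap\FF$ belongs to $\FF$, and
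$\DD^X_\FF=\CC^X_B$.

Countable sets are slim. So the proof of Theorem \ref{thm-lower}(2) shows
that $\DD^T_\FF$ has uncountably many regular elements. Their conjugacy
classes in $X_0$ are compact manifolds of dimension $s(X)$, each meeting $T$
in a finite set. Hence $\DD^X_\FF$ contains uncountably many disjoint
compact sets of positive $s(X)$-dimensional measure.
\end{proof}

One might hope to shorten Section \ref{sec-filters} by choosing a small
compactly generated subgroup of $\TTT$ and then representing it exactly as
some $\DD^\TTT_\FF$. Such a representation need not exist. In \cite{FKLT}, a
subgroup is called ${\mathcal I}^\star$-characterized if it has the form
\begin{equation}
\{x\in\TTT:\exists B\in\FF\ [\,a_nx\to0\mbox{ along }B\,]\},
\label{eq-star}
\end{equation}
where the $a_n$ are integers and $\FF$ is the filter dual to the ideal
${\mathcal I}$. It is asked in \S2 of that paper whether every subgroup of
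$\TTT$ has this form for some ${\mathcal I}$.

\begin{example}
Let $\theta=(\sqrt5-1)/2$. Let $H\subseteq\TTT$ consist of all
$\sum_{j\ge1}m_j\theta^{j!}\bmod1$, where $(m_j)$ is a bounded sequence of
integers. Then $H$ is a compactly generated subgroup which is not of the
form (\ref{eq-star}) for any $(a_n)$ and any filter
$\FF\subset[\omega]^\omega$.
\end{example}

\begin{proof}
The sums with all $m_j\in\{0,1\}$ form a compact generating set. Suppose that
$H$ has the form (\ref{eq-star}), and fix $B'\in\FF$ along which
$\|a_n\theta\|\to0$. Then $\|a_nz\|\to0$ along $B'$ for every
$z\in\ZZZ[\theta]=\ZZZ+\ZZZ\theta$. Recursively choose increasing sequences
of positive integers $j_i$ and $N_i$ $(i\ge1)$ so that, with
$x_i=\sum_{l\le i}\theta^{j_l!}$,
\[
\|a_nx_i\|\le1/i\quad(n\in B',\ n\ge N_i),\qquad
|a_n|\sum_{j\ge j_{i+1}}\theta^{j!}\le1/i\quad(n<N_i).
\]
The real number $x=\lim x_i$ represents an element of $H$, so
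$\|a_nx\|\to0$ along some $B\subseteq B'$ in $\FF$. Then
\[
\eta_i:=\sup_{n\in B}\|a_n(x-x_i)\|
\le\frac1i+\sup_{n\in B,\ n\ge N_i}\|a_nx\|\longrightarrow0 .
\]
Choose an infinite $I$ with $\sum_{i\in I}\eta_i<\infty$, and let
$y=\sum_{i\in I}(x-x_i)$. By dominated convergence, $\|a_ny\|\to0$ along
$B$, so $y$ represents an element of $H$.

But $y=\sum_jm_j\theta^{j!}$, where $0\le m_j\le j$ and $(m_j)$ is
unbounded. Subtracting a bounded representation gives
$m+\sum_jm'_j\theta^{j!}=0$, with integers $m$ and $m'_j=O(j)$, and with
infinitely many $m'_j\ne0$. The partial sum
$z_J=m+\sum_{j\le J}m'_j\theta^{j!}$ lies in $\ZZZ[\theta]$ and is
$O(J\theta^{(J+1)!})$. Its algebraic conjugate is $O(J^2\theta^{-J!})$. The
product of the two is an integer which tends to $0$. Hence $z_J=0$ for
almost all $J$, and so $m'_j=0$ for almost all $j$, a contradiction.
\end{proof}

\end{document}
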